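\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Real hypersurfaces with three principal curvatures]{Real hypersurfaces with three principal curvatures in complex projective and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
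We give the local classification of real hypersurfaces with at most three distinct principal curvatures, constant or not, in $\C P^n$ and $\C H^n$, $n\geq 4$.

The curves that generate the non-Hopf hypersurfaces with two principal curvatures in $\C P^2$ and $\C H^2$ produce examples in every dimension. In $\C P^n$ the only other inhomogeneous examples are ruled hypersurfaces and envelopes of geodesic spheres. In $\C H^n$ there are three further families.
\end{abstract}

\maketitle

\section{Introduction and main result}

A basic problem in submanifold geometry is to determine the hypersurfaces of a given space that have few distinct principal curvatures. We study it in a nonflat complex space form $\bar M^n(c)$, that is, in $\C P^n$ if $c>0$ and in $\C H^n$ if $c<0$. General references are \cite{NR97} and \cite{CR15}.

Let $M$ be a real hypersurface of $\bar M^n(c)$ with unit normal $\xi$, and let $J$ be the complex structure. We write $g$ for the number of distinct principal curvatures, and $h$ for the number of principal curvature spaces onto which $J\xi$ projects nontrivially. The hypersurface is called \emph{Hopf} if $h=1$.

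The case $g=1$ does not occur \cite{TT63}. If $g=2$ and $n\geq3$, then $M$ is an open part of a homogeneous Hopf hypersurface, by Cecil and Ryan \cite{CR82} and Montiel \cite{Mo85}. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Vidal-Casti\~neira \cite{DDV}, and independently Ivey and Ryan \cite{IR16}, discovered that this fails for $n=2$. The Main Theorem of \cite{DDV} says that the non-Hopf hypersurfaces of $\bar M^2(c)$ with $g=2$ are locally the sets $H\cdot\gamma$, where $H$ acts polarly with cohomogeneity two, and $\gamma$ is a curve in a section whose curvature equals a principal curvature of the orbits that it meets. In higher dimensions the first value of $g$ for which such a phenomenon can occur is three. This leads to the question:
\begin{quote}
\emph{Which real hypersurfaces of $\C P^n$ and $\C H^n$ have three principal curvatures?}
\end{quote}

As far as we know, it has only been answered under extra assumptions. Constant principal curvatures were treated by Takagi \cite{Ta75} for $c>0$ and by Berndt and D\'{\i}az-Ramos \cite{BD06} for $c<0$. Hopf hypersurfaces whose Hopf principal curvature $\alpha$ satisfies $\alpha^2+c\neq0$ were treated by B\"oning \cite{Bo95}. We answer the question for $n\geq4$ with no further hypothesis.

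\begin{maintheorem}
Let $M$ be a real hypersurface of $\bar M^n(c)$, $c\neq0$, $n\geq4$. Then $M$ has at most three distinct principal curvatures at each point if and only if every point of an open and dense subset of $M$ has a neighborhood congruent to an open part of one of the following hypersurfaces.
\begin{itemize}
\item[(O)] A horosphere, or a tube around a totally geodesic $\C P^k$ or $\C H^k$, $0\leq k\leq n-1$, or around a totally geodesic $\R P^n$ or $\R H^n$.
\item[(A)] A ruled hypersurface, or an envelope of a one-parameter family of geodesic spheres, horospheres or tubes around $\C H^{n-1}$.
\item[(B)] A hypersurface $H\cdot\gamma$, where $H$ is one of the groups of Subsection~\ref{sub:B}, which act polarly with cohomogeneity two, and $\gamma$ is a curve in a section whose curvature is one of the two simple principal curvatures of the orbits. If $c>0$, then $H=U(1)\times U(1)\times U(n-1)$.
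\item[(C)] For $c<0$, one of the envelopes of tubes of radius $\frac1{\sqrt{-c}}\log(2+\sqrt3)$ around real hyperbolic spaces, or of their suspensions, described in Subsection~\ref{sub:C}.
\item[(D)] For $c<0$, one of the hypersurfaces of Subsection~\ref{sub:D}. These have two nonconstant principal curvatures of multiplicity $n-1$ which differ by $\sqrt{-c/3}$.
\end{itemize}
\end{maintheorem}

\begin{remark}
The hypersurfaces of type (B) have multiplicities $(2n-4,2,1)$, and for $n=2$ the construction is that of \cite{DDV}. With the exception of one action on $\C H^n$, which exists only for $n\geq3$, the curves $\gamma$ are the same as in \cite{DDV}. Type (D) contains hypersurfaces with $g=h=3$ (Remark~\ref{rem:h3}), which is impossible for constant principal curvatures \cite{Ta75,BD06}.
\end{remark}

\begin{remark}
Our arguments also apply to $n=3$, except for non-Hopf hypersurfaces with multiplicities $(2,2,1)$. We have not been able to classify these.
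\end{remark}

The proof has two main tools. The first is an identity for complex null principal vectors (Proposition~\ref{prop:null}). It is a relative of the Cartan-type formula in \cite[Lemma~4]{BD06}, but it holds for nonconstant principal curvatures and involves none of their second derivatives. The second comes from the theory of Dupin hypersurfaces (see \cite{CR15}): along a curvature surface of the lift of $M$ by the Hopf map, the shape operator is an explicit rational function, which we continue along complex lines.

Section~\ref{sect:examples} contains the examples and Section~\ref{sect:setup} the basic identities. Curvature surfaces are studied in Section~\ref{sect:leaves}. In Sections~\ref{sect:simple} and~\ref{sect:pair} we recognize the types (B), (C) and (D). The cases are put together in Section~\ref{sect:proof}.

\section{Construction of the examples}\label{sect:examples}

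Put $\kappa=c/4$. When $c<0$ we rescale the metric freely, so that $\kappa=-1$ or $\kappa=-3$. Let $(\cdot,\cdot)$ be a Hermitian form on $\C^{n+1}$, linear in its first argument, positive definite if $c>0$ and of index one if $c<0$. Let $\la\cdot,\cdot\ra$ be its real part, and write $|x|^2=\la x,x\ra$. We have the Hopf map $\pi\colon\cQ=\{p:|p|^2=1/\kappa\}\to\bar M^n(c)$. Tangent vectors are identified with their horizontal lifts, so $J$ is multiplication by $i$.

For a real hypersurface $M$ with shape operator $S$ we put $W=-J\xi$ and $\eta=\la W,\cdot\ra$. The shape operator $\tilde S=-d\xi$ of $\tilde M=\pi^{-1}(M)$ is given by
\begin{equation}\label{eq:lift}
\tilde SZ=SZ+\kappa\eta(Z)\,ip\quad(Z\in TM),\qquad \tilde S(ip)=W.
\end{equation}
If the flow of a skew-Hermitian endomorphism $L$ preserves $\tilde M$, then
\begin{equation}\label{eq:killing}
\tilde S(Lp)=-L\xi.
\end{equation}
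We will use the skew-Hermitian endomorphisms $X\wedge e\colon z\mapsto(z,e)X-(z,X)e$.

Let $\bar M^k(c)\subset\bar M^n(c)$ correspond to an orthogonal splitting $\C^{k+1}\oplus\C^{n-k}$, and let $e\in\C^{k+1}$. Let $M_0$ be a hypersurface of $\bar M^k(c)$ that is invariant under the flow of $ie\wedge e$ and on which $(p,e)\neq0$. Under the group with Lie algebra
\begin{equation}\label{eq:susp}
\R(ie\wedge e)\oplus\g u(n-k)\oplus(\C^{n-k}\wedge e)
\end{equation}
it sweeps out a hypersurface of $\bar M^n(c)$, which we call its \emph{suspension}. By \eqref{eq:killing}, the principal curvatures of the suspension are those of $M_0$, together with $-(\xi,e)/(p,e)$ on $\C^{n-k}$.

\subsection{Ruled hypersurfaces and envelopes of spheres}\label{sub:A}
If $\lambda\neq0$ and $|q|^2=1+\lambda^2/\kappa$, then $\pi\{p:(p,q)=\lambda/\kappa\}$ is a geodesic sphere, a horosphere or a tube around $\C H^{n-1}$. Its normal is $q-\lambda p$, and $S=\lambda$ on $W^\perp$. An envelope of a one-parameter family of such hypersurfaces is tangent to each of them along a submanifold of codimension one. Hence it has a principal curvature of multiplicity at least $2n-3$, and $g\leq3$. The same holds, with $\lambda=0$, for \emph{ruled} hypersurfaces \cite{LR99}, that is, those foliated by open parts of totally geodesic complex hyperplanes.

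\subsection{Polar actions}\label{sub:B}
We consider two kinds of groups $H$.

(B1) Let $\R^3$ be a real form of the subspace $\C^3$ corresponding to $\bar M^2(c)$. Let $\Lambda$ be a self-adjoint endomorphism of $\R^3$ that has a cyclic vector, and let $e\in\R^3$ be an eigenvector. The group $H_0$ with Lie algebra $i\R[\Lambda]$ acts polarly on $\bar M^2(c)$ with section $\Sigma=\pi(\R^3\cap\cQ)$. Its orbit through a cyclic vector $p\in\R^3$ has tangent space $i\R^3$. For a unit vector $\xi\in\R^3$ orthogonal to $p$, the shape operator of this orbit is the element $\Lambda'\in\R[\Lambda]$ with $\Lambda'p=-\xi$, as in \eqref{eq:killing}. The projected orbit has two distinct principal curvatures $\alpha$, $\beta$ \cite[\S2]{DDV}.

Since $ie\wedge e$ commutes with $\Lambda$, it belongs to $i\R[\Lambda]$. Let $H$ be generated by $H_0$ and \eqref{eq:susp}, with $k=2$. Its orbits are again orthogonal to $\Sigma$, and have one more principal curvature $\lambda$, of multiplicity $2n-4$. If $c>0$, then $H=U(1)\times U(1)\times U(n-1)$.

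(B2) Let $c<0$ and $n\geq3$. Let $\g a\oplus\g g_1\oplus\g g_2$ be the solvable part of an Iwasawa decomposition of $\g{su}(1,n)$, with root spaces $\g g_1\cong\C^{n-1}$ and $\g g_2\cong\R$. Let $\g w\subset\g g_1$ be the orthogonal complement of a totally real plane. The group $H$ with Lie algebra $\g a\oplus\g w\oplus\g g_2$ acts polarly with section $\Sigma=\R H^2$ \cite{BD12}.

Each unit vector $\xi\in T\Sigma$ is normal to an orbit $P$ of the group with Lie algebra $\g a\oplus\g w'\oplus\g g_2$, for some hyperplane $\g w'\supset\g w$ of $\g g_1$. By \cite{Be98,BD06}, $P$ has a principal curvature $\lambda$ of multiplicity $2n-3$, whose space is orthogonal to $W$, and two simple ones $\alpha$, $\beta$, whose spaces are not. As $P$ is $H$-invariant, the tangent line of $P\cap\Sigma$ is principal. This line is orthogonal to $W$, so it belongs to $\lambda$. Thus the $H$-orbit has principal curvatures $\alpha,\beta,\lambda$ in the direction $\xi$, with multiplicities $1,1,2n-4$.

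In both cases, let $\gamma$ be a unit speed curve in $\Sigma$ with normal $\xi$. The principal curvatures of $H\cdot\gamma$ are $\alpha(\xi)$, $\beta(\xi)$, $\lambda(\xi)$ and the curvature of $\gamma$. Requiring this curvature to be $\alpha(\xi)$, or to be $\beta(\xi)$, is a second order ordinary differential equation. So each regular point and each direction determine two curves for which $g\leq3$. In case (B1), $H\cdot\gamma$ is the suspension of the hypersurface $H_0\cdot\gamma$ of \cite{DDV}.

\subsection{Envelopes of tubes around real hyperbolic spaces}\label{sub:C}
Let $\kappa=-3$ and $3\leq k\leq n$. The tube $P$ of radius $\frac1{\sqrt{-c}}\log(2+\sqrt3)$ around $\R H^k\subset\C H^k$ is given by
\[
p=x+iy,\quad \xi=-x-3iy,\qquad x,y\in\R^{1,k},\quad |x|^2=-\tfrac12,\quad|y|^2=\tfrac16,\quad\la x,y\ra=0.
\]
We call it the \emph{special tube} of the real form $\R^{1,k}$. Its principal curvatures are $1$, on the real vectors orthogonal to $x$ and $y$, and $3$ on their orthogonal complement.

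Let $e_t$ be any curve of nonzero vectors in $\R^{1,k}$, and let $g_t\in U(1,k)$ satisfy $g_t^{-1}g_t'=ie_t\wedge e_t$. We have $\la(ie_t\wedge e_t)p,\xi\ra=-4\la x,e_t\ra\la y,e_t\ra$. Hence the regular part of
\[
M_0=\{\pi(g_t(x+iy)):\la y,e_t\ra=0\}
\]
is an envelope of the tubes $g_tP$. Its shape operator agrees with that of $g_tP$ on a hyperplane that contains the eigenspace of $1$. So its principal curvatures are $1$ and $3$, each $k-1$ times, and one more. If $e_t=e$ is constant, then $M_0$ can be suspended, and the additional principal curvature is $1$, because $(\xi+p,e)=0$.

Type (C) consists of the hypersurfaces $M_0$ for $k=n$, and of these suspensions for $k<n$.

\subsection{Principal curvatures with constant difference}\label{sub:D}
Let $\kappa=-3$. On $\R^5$, with coordinates $\Phi=(\zeta_1,\zeta_2,w_1,w_2,m)$, consider the vector fields
\begin{align*}
\cX&=\bigl((2-m)\zeta_2,\,(2+m)\zeta_1,\,(2+m)w_2,\,(2-m)w_1,\,0\bigr),\\
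\cY&=\bigl((m+1)\zeta_1,\,(m-1)\zeta_2,\,(m-1)w_1,\,(m+1)w_2,\,m^2-4\bigr).
\end{align*}
They satisfy $[\cY,\cX]=m\cX$, and they are independent and tangent along the hypersurface
\begin{equation}\label{eq:quadric}
3(\zeta_1w_1-\zeta_2w_2)=4-m^2\neq0.
\end{equation}
Fix an integral surface $\mathcal S$ of $\spann\{\cX,\cY\}$ in \eqref{eq:quadric}, and a nonzero $e\in\R^{1,n}$. Let $\mathcal M$ be the set of triples $(q_1,q_2,m)$, where $q_1=u_1+i\zeta_2e$, $q_2=\zeta_1e-iu_2$ and $u_1,u_2,e\in\R^{1,n}$ are linearly independent, such that $\Phi\in\mathcal S$ for $w_j=\la u_j,e\ra$, and
\begin{equation}\label{eq:gram}
|q_1|^2=1-\tfrac13(m+1)^2,\qquad|q_2|^2=1-\tfrac13(m-1)^2,\qquad\la q_1,iq_2\ra=0.
\end{equation}
These equations prescribe the Gram matrix of $u_1,u_2,e$ in terms of $\Phi$, so $\mathcal M$ is a manifold of dimension $2n-1$. Put $p=\frac12(q_1-q_2)$ and $\xi=q_1-(m+1)p$. Since $\la q_1,q_2\ra=\zeta_1w_1-\zeta_2w_2$, equations \eqref{eq:quadric} and \eqref{eq:gram} say that $p\in\cQ$ and that $\xi$ is a horizontal unit vector.

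\begin{proposition}\label{prop:Dexists}
Wherever $\pi\circ p$ is an immersion, it is a hypersurface with normal $\xi$ for which $m+1$ and $m-1$ are principal curvatures of multiplicity at least $n-1$.
\end{proposition}

\begin{proof}
Computing $\la q_2,dq_1\ra$ in two ways gives
\begin{equation}\label{eq:Theta}
2\la\xi,dp\ra=\Theta:=\zeta_1dw_1-w_2d\zeta_2+\tfrac13(m-1)dm.
\end{equation}
This form vanishes on $\cX$ and $\cY$, so $\xi$ is normal.

Consider the tangent vectors with $d\Phi=t\cX$ and $dq_1=\nu\,iq_2$, where $t\in\R$ and $\nu=t(m+2)$. They form a space of dimension $n-1$, since $du_2$ is subject to three independent linear equations. For such a vector, $\la dq_2,iq_1\ra=\nu|q_2|^2$ by \eqref{eq:gram}, and $\la dq_2,iq_2\ra=t(m-2)\la q_1,q_2\ra$. Therefore
\[
4\la dp,ip\ra=2mt\la q_1,q_2\ra-2\nu|q_2|^2=-\tfrac43\nu,
\]
so $dp=Z+\nu\,ip$ with $Z$ horizontal. Then $\nu\,iq_2=dq_1=(m+1-\tilde S)Z+\nu\,iq_1$, which gives $SZ=(m+1)Z$. The claim for $m-1$ follows from the symmetry $(q_1,q_2,m)\mapsto(-iq_2,-iq_1,-m)$, which reverses $\cX$, $\cY$ and the normal.
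\end{proof}

These are the hypersurfaces of type (D). To see that they exist, take $e$ null and $\Phi=(\frac23,0,2,0,0)$. The prescribed Gram matrix is then Lorentzian. For null $e$ we have
\[
2(p,e)=w_1+iw_2,\qquad(p,\bar p)=-\tfrac m3-\tfrac12(\zeta_1-i\zeta_2)(w_1+iw_2).
\]
Suppose $dp=\theta\,ip$ for some tangent vector at this point. The first formula forces $d\Phi=\frac\theta2\cX$. The second then gives $0=d(p,\bar p)=2i\theta(p,\bar p)$, so $\theta=0$ and the vector vanishes. Thus $\pi\circ p$ is an immersion there.

\section{Setup}\label{sect:setup}

From now on $n\geq4$, and $M$ has exactly three principal curvatures $\lambda_i$, with constant multiplicities $m_i$ and spaces $T_i$. To prove the Main Theorem it suffices to find one nonempty open subset of $M$ of the required form, because the argument applies to every open subset. So we shrink $M$ without further notice. In particular, we assume that each quantity considered vanishes either identically or nowhere.

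Write $JX=\phi X+\eta(X)\xi$ and $\omega(X,Z)=\la\phi X,Z\ra$. The form $\omega$ is closed, and
\[
\nabla_XW=\phi SX,\qquad(\nabla_X\phi)Z=\eta(Z)SX-\la SX,Z\ra W.
\]
The Codazzi equation reads
\[
(\nabla_XS)Z-(\nabla_ZS)X=K(X,Z):=\kappa\bigl(\eta(X)\phi Z-\eta(Z)\phi X-2\omega(X,Z)W\bigr).
\]
Let $P_i$ be the orthogonal projection onto $T_i$. Put $W_i=P_iW$ and $D_i=T_i\cap W^\perp$. Let $R_i$ be $(\lambda_i-S)^{-1}$ on $T_i^\perp$ and zero on $T_i$. We do not distinguish between a distribution and its sections. The Codazzi equation gives, for $X\in T_i$ and $Z\in T_j$,
\begin{equation}\label{eq:cod1}
(X\lambda_j)Z+(\lambda_j-S)\nabla_XZ-(Z\lambda_i)X-(\lambda_i-S)\nabla_ZX=K(X,Z).
\end{equation}
As $\nabla_XS$ is self-adjoint, it also gives, for $X,Z\in T_i$,
\begin{equation}\label{eq:cod2}
(X\lambda_i)Z+(\lambda_i-S)\nabla_XZ=\la X,Z\ra\nabla\lambda_i-\kappa\bigl(2\eta(Z)\phi X+\eta(X)\phi Z+\omega(X,Z)W\bigr).
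\end{equation}

\begin{lemma}\label{lem:basic}
If $m_i\geq2$, then $P_i\nabla\lambda_i=3\kappa P_i\phi W_i$. If $m_i\geq3$ and $W_i\neq0$, then $T_i$ is totally real, that is, $\omega$ vanishes on $T_i$.
\end{lemma}

\begin{proof}
For orthonormal $X,Z\in T_i$, equation \eqref{eq:cod2} applied to $(X,X)$ yields $Z\lambda_i=3\kappa\eta(X)\omega(X,Z)$. This is the claim if $m_i=2$. If $m_i\geq3$ we can choose $X\perp W$, so $Z\lambda_i=0$. Then $\eta(X)\omega(X,Z)=0$ for all $X,Z\in T_i$.
\end{proof}

We call $T_i$ \emph{exceptional} if $W_i\neq0$ and $T_i$ is not totally real. In this case $m_i=2$ and $\lambda_i$ is not constant.

\begin{lemma}\label{lem:Q}
Let $T_i$ be totally real, $m_i\geq2$, and $W_i=bV$ with $b>0$ and $|V|=1$. Assume that $m_i\geq3$ or that $\phi V$ is principal. Then there is a function $\rho$ such that, for $X\in T_i$ and $Z\in D_i$,
\[
\la R_i\phi X,\phi Z\ra=\rho\la X,Z\ra,\qquad\la R_i\nabla\lambda_i,\phi Z\ra=0,\qquad\la R_i\nabla\lambda_i,\phi V\ra=-b(\lambda_i+2\kappa\rho).
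\]
Consequently, for $j\neq i$ there is a function $c_j$ with $\la P_j\phi X,P_j\phi Z\ra=c_j\la X,Z\ra$.
\end{lemma}

\begin{proof}
Differentiate $\omega(X',Z)=0$ along $X$, for $X,X',Z\in T_i$, and use \eqref{eq:cod2}. We find that
\[
\la X,X'\ra\bigl(\la R_i\nabla\lambda_i,\phi Z\ra+\lambda_i\eta(Z)\bigr)-2\kappa\eta(X')\la R_i\phi X,\phi Z\ra
\]
is symmetric in $X'$ and $Z$. Let $Z\in D_i$. The second formula follows by taking $X=X'\in D_i$ orthogonal to $Z$ if $m_i\geq3$, and $X=X'=V$ if $\phi V$ is principal. Then $X'=V$ gives the other two. For the last claim, combine the first formula with $\la\phi X,\phi Z\ra=\la X,Z\ra$.
\end{proof}

We extend all tensors complex multilinearly to $TM\otimes\C$. The imaginary unit in such expressions is unrelated to $J$. A vector $z$ is \emph{null} if $|z|^2=\la z,z\ra=0$.

\begin{proposition}\label{prop:null}
Let $\{i,j,k\}=\{1,2,3\}$, let $z\in T_i\otimes\C$ and $w\in T_j\otimes\C$ be null, and write $\omega=\omega(z,w)$ and $\delta=\lambda_i-\lambda_j$. Then
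\begin{equation}\label{eq:null}
(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)\,|P_k[z,w]|^2=\kappa(4\kappa+3\delta^2)\omega^2+6\kappa\omega\bigl(\eta(w)\,z\lambda_j-\eta(z)\,w\lambda_i\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $I(z,w)=\la(\nabla^2_{z,z}S)w,w\ra$. Differentiating $(S-\lambda_j)w=0$ twice gives $I(z,w)=2\la(S-\lambda_j)\nabla_zw,\nabla_zw\ra$. Differentiating the Codazzi equation gives $I(z,w)=\la(\nabla^2_{z,w}S)z,w\ra-3\kappa\lambda_i\omega^2$. The Gauss equation shows that the curvature tensor $\mathcal R$ of $M$ satisfies $\la\mathcal R(z,w)w,z\ra=3\kappa\omega^2$. Hence the Ricci identity yields $I(z,w)-I(w,z)=-6\kappa\delta\omega^2$.

Put $x=P_k\nabla_zw$, $y=P_k\nabla_wz$, $\mu_i=\lambda_i-\lambda_k$ and $\mu_j=\lambda_j-\lambda_k$. We have shown that
\[
|\delta P_i\nabla_zw|^2+|\delta P_j\nabla_wz|^2+\delta(\mu_i|y|^2-\mu_j|x|^2)=-3\kappa\delta^2\omega^2.
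\]
With $K=K(z,w)$, equation \eqref{eq:cod1} says that
\[
-\delta P_i\nabla_zw=(w\lambda_i)z+P_iK,\quad\delta P_j\nabla_wz=(z\lambda_j)w-P_jK,\quad\mu_jx-\mu_iy=P_kK.
\]
The last relation gives $\delta(\mu_i|y|^2-\mu_j|x|^2)=|P_kK|^2-\mu_i\mu_j|x-y|^2$. It remains to substitute $|K|^2=4\kappa^2\omega^2$, $\la K,z\ra=-3\kappa\eta(z)\omega$ and $\la K,w\ra=-3\kappa\eta(w)\omega$.
\end{proof}

Suppose now that the space $T$ of a principal curvature $\lambda$ is orthogonal to $W$, and $\dim T\geq2$. Put $R=R_\lambda$ and $Y=RW$. Differentiating $\eta(X)=0$ gives
\begin{equation}\label{eq:Y}
\la(\nabla_ZS)X,Y\ra=\omega(X,SZ),\qquad X\in T,\ Z\in TM.
\end{equation}
For $Z\in T$, comparison with \eqref{eq:cod2} shows that $Y\lambda=0$ and $(\lambda-\kappa\eta(Y))\,\omega|_T=0$. Also, $[X,Z]\equiv-2\kappa\omega(X,Z)Y$ modulo $T$. We call $T$ \emph{resonant} if $\lambda=\kappa\eta(Y)$. Thus $T$ is resonant whenever it is not totally real. For resonant $T$, the kernel of $\lambda-\tilde S$ is $T\oplus\R N$, where $N=ip+Y$, and differentiating $\lambda=\kappa\eta(Y)$ gives
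\begin{equation}\label{eq:res}
(1+\kappa|Y|^2)Z\lambda=\kappa\la(\nabla_ZS)Y,Y\ra+2\kappa\omega(SZ,Y),\qquad Z\in TM.
\end{equation}

When $h=2$ we always denote by $T=T_\lambda$ the space orthogonal to $W$, and by $\alpha,\beta$ the other principal curvatures. As in \cite{DD11,DDV}, we write $W=aU+bV$ with unit vectors $U\in T_\alpha$, $V\in T_\beta$ and $a,b>0$. There is a unit vector $A\perp U,V$ such that
\[
\phi U=-bA,\qquad\phi V=aA,\qquad\phi A=bU-aV.
\]
If $T_\alpha$ is totally real then $A\perp T_\alpha$, and likewise for $\beta$. On $T_i\times T_j$ we have $d\eta=(\lambda_i+\lambda_j)\omega$ and $d(\eta\circ S)=2(\lambda_i\lambda_j-\kappa)\omega$. Differentiating the forms $\eta\circ(S-\beta)$ and $\eta\circ(S-\alpha)$ we obtain, for $X\in T$, $w\in T_\beta$ and $Z\in D_\beta$,
\begin{align}
(\beta-\alpha)a\la[X,w],U\ra&=\bigl((\lambda-\beta)\beta-2\kappa\bigr)\omega(X,w)-\eta(w)X\beta,\label{eq:I}\\
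(\alpha-\beta)b\la[X,Z],V\ra&=\bigl(2\lambda\beta-2\kappa-\alpha(\lambda+\beta)\bigr)\omega(X,Z).\label{eq:II}
\end{align}

\section{Curvature surfaces}\label{sect:leaves}

Let $T$ be resonant. The map $q=\xi+\lambda p$ on $\tilde M$ has differential $\lambda-\tilde S+p\,d\lambda$, whose kernel is $T\oplus\R N$. Fix $p\in\tilde M$, and let $\mathcal L$ be the fiber of $q$ through $p$. Note that $\lambda$ is constant on $\mathcal L$.

\begin{lemma}\label{lem:leaf}
The fiber $\mathcal L$ is an open part of the quadric cut out by $\cQ$ on an affine subspace $\mathcal A$. On the space $T^\perp\subset TM$ at $p$ there are a quadratic form $G$, and a quadratic form $B$ and a linear form $v$ depending affinely on $p'\in\mathcal A$, with the following properties.
\begin{itemize}
\item[(i)] For $p'\in\mathcal L$, the triple $(G-\kappa v^2,B,v)$ is isomorphic to $(\la\cdot,\cdot\ra,\la R\cdot,\cdot\ra,-\la Y,\cdot\ra)$ on $T^\perp$ at $p'$. The isomorphism maps $W$ to $W$, and it is the identity if $p'=p$. In particular, $B(W,\cdot)=-v$.
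\item[(ii)] The derivative of $v$ in a direction $X\in T$ is $\la\phi X,\cdot\ra$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $q$ and $\lambda$ as functions on the local space of fibers, with coordinates $x^\mu$. On $\mathcal L$ we have $\la p',q\ra=\lambda/\kappa$ and $\la p',q_\mu\ra=\lambda_\mu/\kappa$. These equations define an affine space $\mathcal A$ of dimension $\dim\mathcal L+1$, which is transversal to $\cQ$ at $p$. Put
\[
G_{\mu\nu}=\la q_\mu,q_\nu\ra-\lambda_\mu\lambda_\nu/\kappa,\qquad B_{\mu\nu}=\lambda_{\mu\nu}/\kappa-\la p',q_{\mu\nu}\ra,\qquad v_\mu=\la ip',q_\mu\ra.
\]
The pullbacks of these forms by $dx$ are $|(\lambda-\tilde S)\cdot|^2$, $\la(\lambda-\tilde S)\cdot,\cdot\ra$ and $\la ip',(\lambda-\tilde S)\cdot\ra$. For $B$ this follows by differentiating $\la p',q_\mu\ra=\lambda_\mu/\kappa$. At each $p'$, identify $T^\perp$ with the tangent space to the space of fibers by $Z\mapsto dx(RZ)$. Then (i) and (ii) follow from \eqref{eq:lift}. The vector $W$ corresponds to $-dx(ip')$, which does not depend on $p'$ because $dq(ip')=iq$.
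\end{proof}

\begin{proposition}\label{prop:A}
If $T$ is resonant and $\dim T=2n-3$, then $M$ is of type {\rm(A)}.
\end{proposition}

\begin{proof}
The fibers of $q$ project to a foliation of $M$ of codimension one. Along a fiber, $(p,q)=\lambda/\kappa$ and $\xi=q-\lambda p$. If $\lambda=0$, then $M$ is ruled. Otherwise it is an envelope as in Subsection~\ref{sub:A}.
\end{proof}

\begin{proposition}\label{prop:Hopf}
If $M$ is Hopf, then it is of type {\rm(O)} or {\rm(A)}.
\end{proposition}

\begin{proof}
Let $SW=\alpha W$. Then $\alpha$ is constant and $(S-\frac\alpha2)\phi(S-\frac\alpha2)=(\kappa+\frac{\alpha^2}4)\phi$; see \cite[\S2]{NR97}.

Assume $\alpha^2+4\kappa\neq0$, which is the case of \cite{Bo95}. Then $\phi$ permutes the eigenspaces of $S|_{W^\perp}$ according to a M\"obius involution $\lambda\mapsto\lambda^*$. Suppose that some $\lambda$ is not constant. The principal curvatures are then $\alpha,\lambda,\lambda^*$. The space $D_\alpha$ is $\phi$-invariant, hence zero by Lemma~\ref{lem:basic}. So $\lambda$ and $\lambda^*$ have multiplicity $n-1$, and $\lambda$ is constant along $T_\lambda$, along $T_{\lambda^*}$ and along $Y\in\R W$. This is a contradiction. Thus the principal curvatures are constant, and $M$ is of type (O) by the classifications of such Hopf hypersurfaces \cite{Ki86,Be89}.

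Assume now $\kappa=-1$ and $\alpha=2$. Let $D=(S-1)W^\perp\neq0$. Then $\phi D$ lies in the space $T$ of $\lambda=1$, which is resonant, with $Y=-W$. If $\dim D=1$, then Proposition~\ref{prop:A} applies. Suppose $\dim D\geq2$, and take a unit vector $X\in\phi D$. The vector $q$ is null and $N=iq$. Hence the parabola $p+tX+\frac{t^2}2q$ lies in $\mathcal A\cap\cQ$, and along it
\[
v_t=\la-Y+t\phi X,\cdot\ra,\qquad B_t=B_0+t\dot B+\tfrac{t^2}2G,\qquad B_t(Y,\cdot)=v_t.
\]
The map $Z\mapsto Z+t\la\phi X,Z\ra Y$ is an isometry of $D$ onto $\ker v_t$. It turns the restriction of $R+1$ to $W^\perp$ into a quadratic polynomial $C_t$ with leading coefficient $C=\frac12+\phi X\otimes\phi X$. For small $t$, $C_t$ has at most one nonzero eigenvalue, so $C_t$ and $C_t^2$ are linearly dependent. Then so are $C$ and $C^2$. This is absurd, since $C$ has the eigenvalues $\frac12$ and $\frac32$.
\end{proof}

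\begin{proposition}\label{prop:simple}
If $h=2$ and $T$ is not totally real, then $m_\alpha=1$ or $m_\beta=1$.
\end{proposition}

\begin{proof}
Assume $m_\alpha,m_\beta\geq2$. Put $D=D_\alpha\oplus D_\beta$, $s_\alpha=1/(\lambda-\alpha)$ and $s_\beta=1/(\lambda-\beta)$.

There is a nonzero $X\in T$ with $\phi X\perp T$. Indeed, if $T_\alpha$ and $T_\beta$ are totally real, take $X=A$. If $m_\alpha=m_\beta=2$, then $\dim T$ is odd. If, say, $T_\beta$ is exceptional and $m_\alpha\geq3$, then $P_\beta\phi D_\alpha$ lies in the line $D_\beta$, so $\phi D_\alpha\subset T$ by Lemma~\ref{lem:Q}. As $T$ is not totally real, the quadratic form $|(1-P_\lambda)\phi X|^2$ on $T$ is therefore not a multiple of the metric. So there is a null vector $z\in T\otimes\C$ such that
\[
y=(1-P_\lambda)\phi z\quad\text{satisfies}\quad|y|^2\neq0.
\]
The line $p+tz$, $t\in\C$, lies in the complexification of $\mathcal A\cap\cQ$. Along it, $v_t=\la-Y+ty,\cdot\ra$ and $B_t=B_0+t\dot B$. Put $g_t=G-\kappa v_t^2$. The functions $s_\alpha,s_\beta$ continue as algebraic functions of $t$, and the identities valid on $\mathcal L$ persist. In particular,
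\begin{equation}\label{eq:det}
\det(sg_t-B_t)=\det g_t\cdot(s-s_\alpha)^{m_\alpha}(s-s_\beta)^{m_\beta}.
\end{equation}
Since $\eta(Y)=\lambda/\kappa$, we also have on $\mathcal L$
\begin{equation}\label{eq:unit}
\det G/\det g=1+\kappa|Y|^2=1+\lambda(s_\alpha+s_\beta)-\kappa s_\alpha s_\beta.
\end{equation}

\emph{Case 1: $\det G\neq0$.} As $v$ vanishes on $D_\alpha$ and $D_\beta$, both $s_\alpha$ and $s_\beta$ are roots of $\det(sG-B_t)$. So they have no poles for finite $t$. By \eqref{eq:unit}, the polynomial $\det g_t/\det G=1-\kappa G^{-1}(v_t,v_t)$ has no zeros, and hence is constant. Its linear term gives $\la y,Y\ra=0$. Its quadratic term then gives $|y|^2=0$, a contradiction.

In the remaining cases $\kappa=-1$, $|Y|=1$, $\eta(Y)=-\lambda$, and $\ker G=\R Y$. Put $r=\la RY,Y\ra$ and $\nu=\la Y,\phi A\ra^2=1-\lambda^2>0$.

\emph{Case 2: $\det G=0$ and $r\neq0$.} From $\la(R-s_\alpha)(R-s_\beta)W,Y\ra=0$ and \eqref{eq:unit} we get
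\begin{equation}\label{eq:roots}
s_\alpha+s_\beta=(r+\lambda)/\nu,\qquad s_\alpha s_\beta=-1-\lambda(s_\alpha+s_\beta).
\end{equation}
Write $y=y_0Y+y'$ with $y'\perp Y$, and let $y_D$ be the component of $y$ in $D$. Since $y\perp W$, we have $|y|^2=y_0^2/\nu+|y_D|^2$. Put $\ell=1-ty_0$. If $\{Z_j\}$ is an orthonormal basis of $T^\perp\cap Y^\perp$, then $Y/\ell$ and the vectors $Z_j+t\la y,Z_j\ra Y/\ell$ are orthonormal for $g_t$. Thus $\det g_t=\ell^2$, the continuation of $r$ is $r_t=B_t(Y,Y)/\ell^2$, and
\begin{equation}\label{eq:trace}
m_\alpha s_\alpha+m_\beta s_\beta=r_t(1+t^2|y'|^2)+2tB_t(Y,y')/\ell+(\text{affine function of }t).
\end{equation}
For $Z\in D_\beta$, the derivative of $B_t-s_\beta g_t$ at $t=0$ vanishes on $(V,Z)$. This gives $\dot B(V,Z)=-bs_\beta^2\la y,Z\ra$. Also $\dot B(W,Z)=-\la y,Z\ra$, and $Y=s_\alpha W+(s_\beta-s_\alpha)bV$. Hence $\dot B(Y,Z)=-r\la y,Z\ra$. The same holds for $Z\in D_\alpha$, so $B_t(Y,y_D)=-tr|y_D|^2$.

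If $y_0=0$, then $y=y'=y_D$ and $r_t$ is affine. By \eqref{eq:roots}, the left-hand side of \eqref{eq:trace} is $O(t)$ at infinity. But the coefficient of $t^2$ on the right is $-r|y|^2\neq0$.

If $y_0\neq0$, then $r_t$ has a pole at $t_0=1/y_0$. By \eqref{eq:roots}, one of $s_\alpha,s_\beta$ has a pole of the same order, and the other stays finite. Since \eqref{eq:det} is polynomial in $t$, the pole is simple and its multiplicity is $2$. So $r_t=r/\ell$. The form $B_{t_0}(Y,\cdot)$ vanishes on $Y$ and $W$, hence on $U$ and $V$. Multiplying \eqref{eq:trace} by $y_0^2\ell$ and letting $t\to t_0$ gives
\[
2ry_0^2/\nu=r|y|^2-2r|y_D|^2.
\]
This says that $r|y|^2=0$, again a contradiction.

\emph{Case 3: $\det G=0$ and $r=0$.} We no longer need the line, and we reuse the letters $v$, $y$ and $z$. Put $u=\beta-\lambda$, $v=\lambda-\alpha$ and $\Omega=u+v$. The equations $r=0$, $|Y|=1$ and $\eta(Y)=-\lambda$ give
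\[
u^2-uv+v^2=1,\qquad\lambda=u-v,\qquad a^2=v^3/\Omega,\qquad b^2=u^3/\Omega.
\]
Parametrize this ellipse by $\tau$, with $du=(2v-u)d\tau$ and $dv=(v-2u)d\tau$. Then $d\lambda=\Omega\,d\tau$, $d\alpha=3u\,d\tau$ and $d\beta=3v\,d\tau$. Lemma~\ref{lem:basic} yields
\[
\nabla\tau=ab\,(P_\alpha A/u-P_\beta A/v).
\]
If the principal curvatures were constant, the classification in \cite{BD06} would give $m_\alpha=1$ or $m_\beta=1$. So we may assume that $T_\beta$ is exceptional and, reversing $\xi$ if necessary, that $u,v>0$. Take unit vectors $Z\in D_\beta$ and $Z'\in D_\alpha$. Put $x=\la A,Z'\ra$, $y=\la A,Z\ra\neq0$ and $\omega_0=\omega(Z',Z)$. If $m_\alpha\geq3$, then $x=\omega_0=0$.

Let $X\in T\otimes\C$ and $z\in T_\alpha\otimes\C$ be null. By \eqref{eq:I} with $\alpha$ and $\beta$ interchanged, $\Omega b\la[X,z],V\ra=-u(2u-v)\omega(X,z)$. Since $(2u-v)^2=4-3v^2$, equation \eqref{eq:null} reduces to $\la[X,z],Z\ra=0$. Null vectors span, so both formulas hold for all $X$ and $z$. Together with \eqref{eq:cod1} they give, for $X\in T$, $z\in T_\alpha$ and $w\in T_\beta$,
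\begin{equation}\label{eq:mixed}
\begin{aligned}
\la\nabla_zw,X\ra&=\eta(z)\omega(X,w)/v-\lambda\,\eta(w)\omega(X,z)/u^2,\\
-\la\nabla_wz,X\ra&=\lambda\,\eta(z)\omega(X,w)/v^2+\eta(w)\omega(X,z)/u.
\end{aligned}
\end{equation}
Now take $z=U+iZ'$ and $w=V+iZ$. Then $\omega=\omega(z,w)=-\omega_0-i(ax+by)$, and \eqref{eq:mixed} gives $P_\lambda[z,w]=-iP_\lambda\phi(aZ'+bZ)/\sqrt{uv}$. So \eqref{eq:null} becomes
\[
1-(ax+by)^2-\omega_0^2=(1-9uv)\omega^2-18i\omega\,\frac{uv}\Omega(uax+vby).
\]
The imaginary parts of this equation for $Z$ and for $-Z$ give $\omega_0y(\Omega-9u^2v)=0$. As $\tau$ is not constant, $\omega_0=0$. The real part is then
\begin{equation}\label{eq:pole}
9uv\lambda\,(b^2y^2-a^2x^2)=\Omega.
\end{equation}

Next we differentiate $ay=\omega(V,Z)$ and $-bx=\omega(U,Z')$ along $Z$. Below, the symbol $*$ stands for functions of $\tau$ that are analytic on the whole arc $u,v>0$. Modulo $T_\beta$, equation \eqref{eq:cod2} gives $\nabla_ZZ\equiv*xZ'$ and $\nabla_ZV\equiv R_\beta(2b\phi Z-ayW)$. Modulo $T_\alpha$, equations \eqref{eq:cod1} and \eqref{eq:mixed} give $\nabla_ZZ'\equiv*xZ$ and $\nabla_ZU\equiv*yV+*P_\lambda\phi Z$. Moreover, $\phi Z=y\phi A+P_\lambda\phi Z$ and $\phi Z'=x\phi A+P_\lambda\phi Z'$. Therefore
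\[
Z\tau=-aby/v,\qquad Zy=*+*y^2+*x^2,\qquad Zx=*xy.
\]
Along an integral curve of $Z$, the pair $(x^2,y^2)$ thus solves an inhomogeneous linear system in the variable $\tau$, with coefficients analytic on the whole arc. So it extends analytically to the arc, and \eqref{eq:pole} holds there. At $u=v=1$ this reads $0=2$.
\end{proof}

\section{A simple principal curvature}\label{sect:simple}

In this section $h=2$. We put $\delta=\lambda-\beta$, $\epsilon=\delta\beta-2\kappa$ and $\Gamma=\kappa(4\kappa+3\delta^2)$.

\begin{lemma}\label{lem:rigid}
Consider hypersurfaces with $T$ not totally real and $m_\alpha=1$, for which $\nabla\lambda$ and $\nabla\beta$ are given by fixed smooth expressions in $\xi$ and $S$. If two of them have the same $\xi$ and $S$ at a common point, then they coincide near that point.
\end{lemma}

\begin{proof}
By \eqref{eq:cod1}, \eqref{eq:cod2} and \eqref{eq:I}, all components of $\nabla S$ are determined by $\xi$, $S$ and $\nabla\alpha$. For $Z\perp U$, the components $\la(\nabla_ZS)V,V\ra$ and $\la(\nabla_ZS)U,V\ra$ do not involve $\nabla\alpha$, so \eqref{eq:res} determines $Z\alpha$. Once $V\alpha$ is known, \eqref{eq:res} also determines $U\alpha$. Thus $\nabla S$ is a fixed smooth function of $(\xi,S)$. Along the geodesics of $M$, the position, the velocity, $\xi$ and $S$ then solve a fixed ordinary differential equation.
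\end{proof}

\begin{proposition}\label{prop:B}
If $m_\alpha=1$ and $T_\beta$ is exceptional, then $M$ is of type {\rm(B)}.
\end{proposition}

\begin{proof}
We have $\dim T=2n-4\geq n$, so $T$ is not totally real. Resonance can be written as
\[
\rho:=a^2\frac{\beta-\alpha}{\lambda-\alpha}=1-\frac{\lambda\delta}\kappa,\qquad\text{or as}\qquad\kappa b^2\frac{\beta-\alpha}\delta=\lambda(\lambda-\alpha)-\kappa.
\]
Let $Z\in D_\beta$ be a unit vector and $w=V+iZ$. With $\omega=\omega(X,w)$, equations \eqref{eq:null} and \eqref{eq:I} give
\begin{equation}\label{eq:B}
(\epsilon\omega-bX\beta)^2=\rho\,(\Gamma\omega^2+6\kappa b\,\omega X\beta)
\end{equation}
for null $X\in T\otimes\C$. The difference of the two sides is a quadratic form of rank at most $2<\dim T$, so \eqref{eq:B} holds for all $X$. Hence $d\beta|_T$ is a complex multiple of $\omega(\cdot,w)|_T$. The vectors $P_\lambda\phi V=aP_\lambda A$ and $P_\lambda\phi Z$ are orthogonal, and $|P_\lambda\phi Z|=|P_\lambda A|$. So they are both zero or linearly independent. As $d\beta$ is real, $d\beta|_T=0$. Brackets of sections of $T$ then give $Y\beta=0$, and Lemma~\ref{lem:basic} yields
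\[
\nabla\beta=3\kappa ab\,P_\beta A\neq0.
\]

Let $\R^3=\spann\{p,\xi,A\}$, and let $\C^{n-2}$ be the orthogonal complement of its complex span. The space $i\R^3=\spann\{ip,U,V\}$ is $\tilde S$-invariant, so $\Lambda=-i\tilde Si$ is a self-adjoint endomorphism of $\R^3$. It has the cyclic vector $p$, with $\Lambda p=-\xi$, and the eigenvector $e=-iN$, with eigenvalue $\lambda$.

Suppose first that $A\in T_\beta$, so $T=\C^{n-2}$. For a unit $X\in T$ we have $\nabla_X\phi X=\phi\nabla_XX-\lambda W$, and \eqref{eq:cod2} turns this into $R\nabla\lambda=\kappa\phi Y$. So Lemma~\ref{lem:rigid} applies. Fix a point, and take the group (B1) defined by $\Lambda$ and $e$, and the curve $\gamma$ with initial velocity $A$ and curvature $\beta$. Then $H\cdot\gamma$ has the same $\xi$ and $S$ as $M$ at this point, and its distribution $T$ is complex. Hence it coincides locally with $M$.

Suppose now that $A\notin T_\beta$. Then \eqref{eq:B} gives $\epsilon^2=\rho\Gamma$, that is,
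\begin{equation}\label{eq:ellipse}
\beta^2-3\lambda\beta+3\lambda^2+\kappa=0.
\end{equation}
It follows that $(2\lambda-\beta)^2=-\kappa\rho\neq0$. So \eqref{eq:ellipse} determines $\nabla\lambda$, and Lemma~\ref{lem:rigid} applies again. For $X\in T$, equation \eqref{eq:cod1} gives
\[
\la[X,Z],V\ra+\la[X,V],Z\ra=-3\kappa b\,\omega(X,Z)/\delta.
\]
The second term vanishes, since $Z^\perp=\ker d\beta$ is integrable. With \eqref{eq:II} and resonance we obtain $3\lambda^2-2\lambda(\alpha+\beta)+\alpha\beta=\kappa$. By \eqref{eq:lift}, this says that $\lambda$ is a multiple root of the characteristic polynomial of $\Lambda$. Combined with \eqref{eq:ellipse} it gives $(2\lambda-\beta)(3\lambda-\alpha-\beta)=0$. So $\tr\Lambda=3\lambda$, and $\Lambda$ is a single Jordan block. In particular $c<0$ and $e$ is null.

Fix a point. We have $\la A,e\ra=\la\phi A,Y\ra\neq0$. Let $f\in\R^3$ be a unit vector orthogonal to $A$ and $e$. Then $\g a=\R(A\wedge e)$, $\g g_1=(\C f\oplus\C^{n-2})\wedge e$ and $\g g_2=\R(ie\wedge e)$ are as in (B2). Consider
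\[
\g h=\R\,i(\Lambda-\lambda)\oplus\R\,i(\Lambda-\lambda)^2\oplus(T\wedge e)=(\R\,ie\oplus\R\,if\oplus T)\wedge e.
\]
The space $T$ is a hyperplane of $\R A\oplus\C^{n-2}$ different from $\C^{n-2}$. Hence $\g w=(\R\,if\oplus(T\cap\C^{n-2}))\wedge e$ is the complement of a totally real plane in $\g g_1$, and $\g h$ is conjugate to $\g a\oplus\g w\oplus\g g_2$ by an element of $\exp\g g_1$. As in \eqref{eq:killing}, the orbit of $H$ through our point has tangent space $Z^\perp$ and shape operator $S|_{Z^\perp}$ in the direction $\xi$. Let $\gamma$ have initial velocity $Z$ and curvature $\beta$. By Lemma~\ref{lem:rigid}, $M$ coincides locally with $H\cdot\gamma$.
\end{proof}

\begin{proposition}\label{prop:C}
If $T_\alpha$ and $T_\beta$ are totally real, $D_\beta\neq0$ and $\phi(D_\alpha\oplus D_\beta)\subset T$, then $M$ is of type {\rm(C)}.
\end{proposition}

\begin{proof}
We have $A\in T$. Lemma~\ref{lem:Q} gives $aA\beta=b\epsilon$ and $X\beta=0$ for $X\in\phi D_\beta$, and also $X\alpha=0$ for $X\in\phi D_\alpha$.

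We claim that $[X,w]\perp D_\alpha$ for $X\in\phi T_\beta$ and $w\in T_\beta$. Let $Z\in D_\alpha$. By \eqref{eq:Y} and the Codazzi equation, $(\nabla_{\phi Z}S)Y$ is orthogonal to $U$ and $V$. Since $(\phi Z)\alpha=0$, this forces $(\phi Z)\beta=0$. For $w'\in T_\beta$, differentiating $\omega(w',Z)=0$ and using \eqref{eq:cod2}, we get $\la\nabla_wZ,\phi w'\ra=\la\nabla_ww',\phi Z\ra=0$. So $\nabla_wX\perp Z$, and the claim follows from \eqref{eq:cod1}.

Now let $Z\in D_\beta$ be a unit vector, $w=V+iZ$ and $X=A\pm i\phi Z$. Then $\omega=\omega(X,w)=-a\pm1$, and the right-hand side of \eqref{eq:I} is $\mp\epsilon\omega/a$. After division by $\omega$, equation \eqref{eq:null} reads
\[
\frac{(\lambda-\alpha)\epsilon^2}{(\beta-\alpha)a^4}\,\omega=\Gamma\omega+\frac{6\kappa b^2\epsilon}a.
\]
As this holds for two values of $\omega$, we get $\epsilon=\Gamma=0$. So we may take $\kappa=-3$, and then $(\lambda,\beta)=\pm(1,3)$. We choose the plus sign. If $D_\alpha\neq0$, the same argument would give $\alpha=3$. Hence $m_\alpha=1$. Put $k=m_\beta+1$, $x=\xi+3p$ and $y=i(\xi+p)$. Then
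\[
\Pi=\R x\oplus\R y\oplus\phi T_\beta
\]
is a real form of a subspace $\C^{k+1}$, whose orthogonal complement lies in $T$. The special tube of $\Pi$ passes through $p$ with normal $\xi$. Its shape operator $S_0$ is $1$ on $\phi T_\beta$ and $3$ on $T_\alpha\oplus T_\beta$.

\emph{Case $k<n$.} Then $T$ is not totally real, and Lemma~\ref{lem:rigid} applies. Fix a point. By resonance $N\perp\Pi$, so $e=-iN$ lies in $\Pi$. Moreover, $e\perp y$ and $(ie\wedge e)p=2N/\kappa$. Form the envelope $M_0$ with this constant vector $e$. Its contact set with the tube is a zero set of $\la(ie\wedge e)p,\xi\ra$. The gradient of this function at our point is a nonzero multiple of $(\tilde S_0-1)N=(S_0-S)Y$, hence of $U$. Since $\la Y,U\ra\neq0$, the envelope is regular there. Its shape operator agrees with $S$ on $U^\perp$, and also on $Y$ by \eqref{eq:killing}. So $M$ coincides locally with the suspension of $M_0$.

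\emph{Case $k=n$.} Then $T=\phi T_\beta$. The derivative of the Lagrangian subspace $\Pi$ along $Z\in T\tilde M$ is the symmetric form $\sigma_Z(u,u')=\la d_Zu,iu'\ra$ on $\Pi$. Multiples of the metric correspond to the action of $U(1)$. For $Z\in TM$ and $X,X'\in T$, equation \eqref{eq:lift} gives
\begin{gather*}
\sigma_Z(x,x)=\eta((S-6)Z),\qquad\sigma_Z(y,y)=\eta((S-2)Z),\qquad\sigma_Z(x,y)=\sigma_Z(y,X)=0,\\
\sigma_Z(x,X)=\la(3-S)Z,\phi X\ra,\qquad\sigma_Z(X,X')=\la\nabla_ZX,\phi X'\ra.
\end{gather*}
Modulo $T$, we have $\nabla_ZX\equiv0$ for $Z\in T$ by \eqref{eq:cod2}, and $\nabla_ZX\equiv\frac12K(X,Z)$ for $Z\in T_\beta$ by \eqref{eq:cod1} and \eqref{eq:I}. Since $|x|^2=-2$ and $|y|^2=\frac23$, it follows that $\sigma_Z=\frac32\eta(Z)\la\cdot,\cdot\ra$ for $Z\perp U$. On the other hand, $\sigma_U(x,A)\neq0$.

Thus $\Pi$ modulo $U(1)$ is a map of rank one with kernel $U^\perp$. Along a suitable lift of $M$ we can therefore write $\Pi=g_t\R^{1,n}$, where $\ker dt=U^\perp$ and $g_t^{-1}g_t'=iC_t$ with $C_t$ real and self-adjoint. The formulas above show that $g_t^{-1}y$ is an eigenvector of $C_t$. For $Z\perp U$, the derivative of $\xi+p$ along the lift $Z-\frac32\eta(Z)ip$ has horizontal part $(1-S)Z+\frac32\eta(Z)W$, which is injective on $T_\beta$. So, for fixed $t$, these eigenvectors of constant length fill a manifold of dimension $n-1$. Hence they lie in an eigenspace of dimension at least $n$. After absorbing the eigenvalue into the phase of $g_t$, and reversing $t$ if necessary, we get $g_t^{-1}g_t'=ie_t\wedge e_t$ with $e_t\perp g_t^{-1}y$. Since $2p=x+iy$, the hypersurface $M$ is an open part of the corresponding envelope.
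\end{proof}

\section{Two totally real distributions}\label{sect:pair}

In this section $T_1$ and $T_2$ are totally real, $D=D_1$ has dimension $n-2$, and $JD=D_2$. We put $F=D\oplus JD$ and $E=F^\perp$. The space $E$ has an orthonormal principal frame $e_1,e_2,e_3$ with $e_1\in T_1$. We write $b_j=\eta(e_j)$, and assume that $b_1b_2\neq0$ and that one of the following holds:
\begin{itemize}
\item[(a)] $e_2\in T_2$ and $T_3=\R e_3$;
\item[(b)] $T_2=JD$, $(\lambda_1,\lambda_2,\lambda_3)=(\alpha,\lambda,\beta)$, $(e_1,e_2,e_3)=(U,V,A)$ and $T_\beta=\spann\{V,A\}$.
\end{itemize}
Put $\delta=\lambda_1-\lambda_2$ and $k=2\kappa/\delta$.

\begin{lemma}\label{lem:pair}
There are $x,y\in E$ and a closed form $\theta$ on $\tilde M$, with $\theta|_F=0$ and $\theta(ip)=1$, such that every section $X$ of $D$ satisfies
\begin{equation}\label{eq:dX}
d_ZX\equiv\theta(Z)\,iX+\la Z,X\ra\bn+\la Z,iX\ra\bn'\pmod D,
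\end{equation}
where $i\bn=x-\kappa\,ip$ and $\bn'=y+\kappa\,ip$. Moreover,
\begin{gather}
\eta(x)=-\lambda_1,\quad\eta(y)=\lambda_2,\quad\la x,y\ra=\kappa,\quad(\lambda_1-S)y-(\lambda_2-S)x=2\kappa W,\label{eq:xy}\\
\nabla\lambda_1=(S-\lambda_1)\phi x,\quad\nabla\lambda_2=(\lambda_2-S)\phi y,\quad\delta\,\theta|_E=\la(\lambda_2-S)x+\kappa W,\cdot\ra.\label{eq:grad}
\end{gather}
The space $\Pi=D\oplus\R\bn\oplus\R\bn'$ is orthogonal to $i\Pi$, and it is constant along the leaves of $\ker\theta$.
\end{lemma}

\begin{proof}
For $j=1,2$, the map $\lambda_j-S$ is injective on $E\cap W^\perp$. Fix $X\in D$, and define $L\colon E\to E\cap W^\perp$ by $Le=P_E\nabla_eX$. The Codazzi equation for $X$ and for $JX$ shows that $(\lambda_1-S)L$ and $(\lambda_2-S)\phi L$ are self-adjoint. Hence $L$ annihilates every $e\in E$ with $(\lambda_1-S)e\in\R W$ or $(\lambda_2-S)e\in\R W$. So $Le_1=Le_2=0$. By self-adjointness again, $Le_3\perp e_2$ and $\phi Le_3\perp e_1$. The first condition gives $Le_3\in\R\phi e_2$. As $\la\phi^2e_2,e_1\ra=b_1b_2\neq0$, we conclude that $L=0$.

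Let $X,X',X''\in D$. By \eqref{eq:cod1}, $\delta\la\nabla_{JX''}X,JX'\ra=(X\lambda_2)\la X',X''\ra$. This is symmetric in $X$ and $X'$, because $\omega(X,X')=0$. Since $\dim D\geq2$, we get $X\lambda_2=0$. Likewise $(JX)\lambda_1=0$. Thus $\nabla_ZX\perp JD$ for $Z\in F$.

By \eqref{eq:cod2}, $P_E\nabla_XX'$ and $P_E\nabla_{JX}JX'$ are $\la X,X'\ra$ times fixed vectors. Applying $\phi$, we can write $P_E\nabla_XJX'=\la X,X'\ra x$ and $P_E\nabla_{JX}X'=\la X,X'\ra y$. Now \eqref{eq:cod1} and \eqref{eq:cod2} give \eqref{eq:dX}, \eqref{eq:grad} and \eqref{eq:xy}, except for $\la x,y\ra=\kappa$.

Let $\{X_a\}$ be an orthonormal frame of $D$, and put $\sigma_a=\la X_a,\cdot\ra$, $\sigma_a'=\la iX_a,\cdot\ra$ and $\mathrm D=d-i\theta$. Differentiating \eqref{eq:dX} gives
\[
d\theta\;iX_a\equiv\sigma_a\wedge\mathrm D\bn+\sigma_a'\wedge\mathrm D\bn'\pmod\Pi.
\]
Using two values of $a$, we see that $\mathrm D\bn$ and $\mathrm D\bn'$ take values in $\Pi\oplus JD$. The component along $iX_b$ reads
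\[
\la X_a,X_b\ra\,d\theta=\la\bn,i\bn'\ra(\sigma_a'\wedge\sigma_b-\sigma_a\wedge\sigma_b').
\]
Taking $a\neq b$ gives $0=\la\bn,i\bn'\ra=\kappa-\la x,y\ra$. Hence $d\theta=0$, and $\Pi$ is $\mathrm D$-parallel.
\end{proof}

\begin{proposition}\label{prop:nob}
Case {\rm(b)} does not occur.
\end{proposition}

\begin{proof}
By \eqref{eq:dX}, $E$ is integrable and $F$ is constant along the lifts of its leaves. So these leaves are non-Hopf hypersurfaces with two principal curvatures in totally geodesic copies of $\bar M^2(c)$. Put $\mu=\alpha-\beta$. By \cite[\S4]{DDV}, where $U,V,A$ have the opposite signs, $\alpha$ and $\beta$ are constant along $U$ and $V$, and
\[
A\alpha=\frac ba(\kappa-\alpha\mu-3\kappa a^2),\qquad\nabla_VV=\frac ab\Bigl(\beta+\frac\kappa\mu\Bigr)A.
\]
From $V\alpha=0$, \eqref{eq:xy} and \eqref{eq:grad} we get $x=kW+x'V$, where $bx'=-\alpha-k$ and $A\alpha=-\mu ax'$. We also get $y\perp A$ and $\theta(A)=0$. Set
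\[
t=3a^2,\qquad\rho=\mu/\delta,\qquad\nu=1-t+2\rho.
\]
Comparing the two expressions for $A\alpha$ gives $x'=-\kappa b\nu/\mu$ and $\alpha\mu=\kappa(b^2\nu-2\rho)$. For a unit $X\in D$ put $f=\la[X,V],JX\ra=-\la x,V\ra-\theta(V)$. Then
\[
\la x,V\ra=\frac{\kappa b}\mu(t-1),\qquad\la y,V\ra=\frac{\kappa b}\mu\Bigl(2\rho-\nu+\frac\nu\rho\Bigr),\qquad f=-\frac{\kappa b}\mu t\rho.
\]
We use three relations. The first is $\la x,y\ra=\kappa$. The second is \eqref{eq:null} for $z=U+iX$ and $w=V+iA$, where $\omega=-ib$ and $P_\lambda[z,w]=if\,JX$. The third is the Gauss equation for the plane spanned by $X$ and $V$, which by \eqref{eq:dX} reads
\[
\kappa+\alpha\beta=\la\phi x,\nabla_VV\ra-\theta(V)\la x,V\ra+f\la y,V\ra.
\]
They express $3\mu^2/\kappa$, respectively, as
\[
(1-1/\rho)(1-t/3)\nu^2-4\rho^2,\qquad t^2(1-\rho)-4-2t\nu,\qquad(4-t)(t-1-2t\rho).
\]
Equating the last two gives $\rho=(4t-7)/(3t-4)$. Equating the first and the last then gives a rational equation for $t$. It is not an identity, since at $t=0$ its sides are $-25/7$ and $-4$. So $t$ is constant, and then so are $\rho$, $\mu$, $\alpha$ and $\beta$. This contradicts $A\beta=3\kappa ab$.
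\end{proof}

\begin{proposition}\label{prop:D}
In case {\rm(a)}, $M$ is of type {\rm(D)}.
\end{proposition}

\begin{proof}
Choose the sign of $e_3$ so that $\omega(e_1,e_2)=b_3$, and cyclically. Put $\mu_j=\lambda_j-\lambda_3$, $\Gamma=\kappa(4\kappa+3\delta^2)$ and $f=\la x-y,e_3\ra$. By \eqref{eq:xy} and \eqref{eq:grad},
\begin{gather*}
x=kW+x'e_2+(f\mu_1/\delta)e_3,\qquad y=kW+y'e_1+(f\mu_2/\delta)e_3,\\
\mu_1\mu_2f^2=\Gamma,\qquad e_2\lambda_1=f\mu_1b_1,\qquad e_1\lambda_2=-f\mu_2b_2,
\end{gather*}
for some functions $x'$ and $y'$.

\emph{Step 1: $f=0$.} Let $X,X'\in D$ be unit vectors, and $t=\la X,X'\ra$. Apply \eqref{eq:null} to $e_1+iX$ and $e_2+iJX'$. For all $t\in[-1,1]$ we get
\[
\mu_1\mu_2\bigl(\la[e_1,e_2],e_3\ra-ft\bigr)^2=\Gamma(b_3-t)^2+6\kappa(b_3-t)(b_2\,e_1\lambda_2-b_1\,e_2\lambda_1).
\]
Hence $\la[e_1,e_2],e_3\ra=fb_3$, and there is a function $\sigma$ with $e_1\lambda_2=\sigma b_1$ and $e_2\lambda_1=\sigma b_2$. Multiplying these two equations gives $\sigma^2=-\Gamma$.

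Suppose $f\neq0$, so that $\sigma\neq0$. Put $\tau=\la e_3,\cdot\ra/f$. By what we have just shown and \eqref{eq:cod1}, $d\tau+\omega$ vanishes on $\ker\tau$. Write $d\tau+\omega=\tau\wedge\chi$. Differentiating, we find $\omega\wedge\chi=0$ on $\ker\tau$. There $\omega$ has rank at least $4$, so $\chi$ is a multiple of $\tau$, and $d\tau=-\omega$.

Let $s=\lambda_1+\lambda_2$. Then $ds=\sigma\eta+\rho\tau$ for some function $\rho$. Evaluating $d(ds)=0$ on $(X,JX)$ gives $\rho=\sigma s$. So $ds=\sigma\vartheta$, where $\vartheta=\eta+s\tau$. The form $d\vartheta$ vanishes on $\ker\tau$, and the previous argument gives $d\vartheta=0$. Thus $d\sigma\wedge ds=0$. Since $\sigma^2=-\Gamma$, also $d\delta\wedge ds=0$. But $(d\delta\wedge ds)(e_1,e_2)=-2\sigma^2b_1b_2\neq0$. Therefore $f=0$.

\emph{Step 2: identification.} Now $\Gamma=0$, so we may take $\kappa=-3$, $\lambda_1=m+1$ and $\lambda_2=m-1$. Equations \eqref{eq:xy} and \eqref{eq:grad} give
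\[
b_2x'=2-m,\qquad b_1y'=2+m,\qquad\nabla m=-\mu_1b_1x'e_3=-\mu_2b_2y'e_3.
\]
So $dm\neq0$, and we may assume $m^2\neq4$. Lift $M$ to a leaf of $\ker\theta$. We have $\Pi\cap i\Pi=0$, since $x\neq-y$, and $\Pi\perp i\Pi$. Hence $i\Pi$ is a hyperplane $e^\perp$ in some real form $\R^{1,n}$ of $\C^{n+1}$.

The vectors $q_j=\xi+\lambda_jp$ satisfy $q_1\perp\Pi$ and $q_2\perp i\Pi$. So they have the form given in Subsection~\ref{sub:D}, and \eqref{eq:quadric} and \eqref{eq:gram} hold. Pairing with $i\bn$ and $i\bn'$ shows that $u_1,u_2,e$ are independent. It remains to prove that $d\Phi$ takes values in $\spann\{\cX,\cY\}$.

The map $\Phi$ is constant along $F$, and hence along $P_E[X,JX]=x'e_2-y'e_1$. By \eqref{eq:grad}, $\theta(e_1)=-\kappa b_1/2$ and $\theta(e_2)=\kappa b_2/2$. So the derivatives along the lifts of $y'e_1$ and $x'e_2$ satisfy, respectively,
\[
dq_1=\tfrac\kappa2(2+m)\,iq_2,\qquad dq_2=-\tfrac\kappa2(2-m)\,iq_1.
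\]
The first equation gives $d\zeta_2$ and $dw_1$, and the second gives $d\zeta_1$ and $dw_2$. The result is $d\Phi(y'e_1)=d\Phi(x'e_2)=\frac\kappa2\cX$.

Finally, subtract from $d\Phi(e_3)$ a multiple of $\cY$ to obtain a vector $\mathcal Z$ with $dm(\mathcal Z)=0$. It is tangent to \eqref{eq:quadric} and is annihilated by $\Theta$, by \eqref{eq:Theta}. Hence $\mathcal Z=(\nu'\zeta_2,\nu\zeta_1,\nu w_2,\nu'w_1,0)$ for some $\nu$ and $\nu'$. Since $\Phi^*d\Theta=0$ and $d\Theta(\cX,\cY)=0$, we have $d\Theta(\cX,\mathcal Z)=0$. This says that $(2+m)\nu'=(2-m)\nu$, so $\mathcal Z$ is a multiple of $\cX$.
\end{proof}

\begin{remark}\label{rem:h3}
In Step 2 we have $\la\bn,\bn'\ra=x'y'b_3$. Suppose $e$ is null. Then $i\bn$ and $i\bn'$ span a degenerate plane with radical $\R e$, so they are orthogonal only if one of them is a multiple of $e$. As $i\bn\perp u_1$ and $i\bn'\perp u_2$, this forces $w_1w_2=0$. Hence the example that follows Proposition~\ref{prop:Dexists} has $h=3$ at generic points.
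\end{remark}

\section{Proof of the Main Theorem}\label{sect:proof}

The hypersurfaces of type (O) are well known to have $g\leq3$, and we checked this for the other types in Section~\ref{sect:examples}. Since $g\leq3$ is a closed condition, one implication follows.

For the converse, open sets with $g\leq2$ are of type (O) by \cite{TT63,CR82,Mo85}. So we may work in the setting of Section~\ref{sect:setup}. By Proposition~\ref{prop:Hopf} we may assume that $M$ is not Hopf.

Suppose that some principal curvature space $T$ is orthogonal to $W$ and is not totally real. Then $h=2$, and by Proposition~\ref{prop:simple} we may assume $m_\alpha=1$. If $m_\beta=1$, then $M$ is of type (A) by Proposition~\ref{prop:A}. If $T_\beta$ is exceptional, then $M$ is of type (B) by Proposition~\ref{prop:B}. Otherwise $T_\beta$ is totally real and $0\neq\phi D_\beta\subset T$, so $M$ is of type (C) by Proposition~\ref{prop:C}.

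By Lemma~\ref{lem:basic}, we may now assume that each $T_i$ is totally real or exceptional. A totally real subspace of $TM$ of dimension $n$ contains $W$. Hence $m_i\leq n-1$ for all $i$.

\emph{Suppose that $T_3$ is exceptional.} We may take $m_1=n-1\geq3$ and $m_2=n-2$. If $W_1=0$, then $T_2\oplus T_3=\phi T_1\oplus\R W$ would be totally real. So $W_1\neq0$, and Lemma~\ref{lem:Q} applies to $T_1$. Since $\dim D_1=n-2\geq m_2,m_3$, it shows that, for $j=2,3$, either $P_j\phi D_1=0$, or $P_j\phi D_1=T_j$ and $P_j\phi W_1=0$. The second alternative cannot hold for both values of $j$, because $\phi W_1\neq0$. So $\phi D_1$ equals $T_2$ or $T_3$, and it is not $T_3$ because it is totally real. Thus $T_2=JD_1$, and we are in case (b) of Section~\ref{sect:pair}. This is excluded by Proposition~\ref{prop:nob}.

\emph{Suppose that all $T_i$ are totally real.} Let $W_1\neq0$ and $X\in D_1$, and write $\phi X=X_2+X_3$ with $X_j\in T_j$. From $-X=\phi X_2+\phi X_3$ we see that $\phi X_j\in T_1$. Then $\phi^2X_j=-X_j+\eta(X_j)W$ is orthogonal to $T_1$, so $X_j\in D_j$. Hence $D_1$ is the sum of $D_1\cap\phi D_2$ and $D_1\cap\phi D_3$. One of the summands is zero: this is clear if $m_1\leq2$, and it follows from Lemma~\ref{lem:Q} otherwise. Therefore, whenever $W_i\neq0$, the map $\phi$ sends $D_i$ into a single $D_j$.

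If $h=3$, it follows that, after relabeling, $\phi D_1=D_2$ and $D_3=0$. This is case (a) of Section~\ref{sect:pair}. If $h=2$ and $\phi D_\alpha=D_\beta\neq0$, then $T\cap A^\perp$ is $\phi$-invariant, hence zero, and we are again in case (a). In both situations $M$ is of type (D) by Proposition~\ref{prop:D}. The only other possibility is $h=2$ and $\phi(D_\alpha\oplus D_\beta)\subset T$. Here $D_\alpha\oplus D_\beta\neq0$, because $\dim T\leq n-1$. So $M$ is of type (C) by Proposition~\ref{prop:C}. This completes the proof.\qed

\end{document}
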